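\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=0.9cm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\boldsymbol{1}}
\newcommand{\alg}{\mathfrak{a}}
\newcommand{\herm}{\mathfrak{h}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
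\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Im}{\operatorname{Im}}

\title{$Z$-critical metrics in the large volume limit\\ via Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the correspondence of Dervan, McCarthy and Sektnan between $Z$-critical metrics and asymptotic $Z$-stability, for semistable bundles whose graded object is locally free with any number of components. Solutions come from one application of the implicit function theorem, a second order Taylor expansion, and Brouwer's fixed point theorem. In the converse direction we assume only a curvature bound, and obtain stability with respect to all saturated subsheaves.
\end{abstract}

\section{Introduction}

Canonical metrics in complex geometry are expected to exist exactly on stable objects. For vector bundles the model result is the Donaldson--Uhlenbeck--Yau theorem \cite{Don,UY}. Dervan, McCarthy and Sektnan \cite{DMS} attached to each of Bayer's polynomial central charges $Z_k$ \cite{Bay} a differential equation, the \emph{$Z_k$-critical equation}, of which the deformed Hermitian Yang--Mills equation is a special case. They confirmed the expectation in the large volume limit $k\to\infty$, and this correspondence is the main theorem of McCarthy's thesis \cite{McC}. We give a new proof of it, in the following form.

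\begin{theorem}\label{thm:main}
Let $E\to(X,\omega)$ be a simple, slope semistable holomorphic vector bundle over a compact K\"ahler manifold, with $\Gr(E)$ locally free, and let $Z$ be a polynomial central charge. The following are equivalent:
\begin{enumerate}
\item $E$ admits $Z_k$-critical metrics for all $k\gg0$, with curvature bounded uniformly in $k$;
\item $E$ is asymptotically $Z$-stable with respect to saturated subsheaves;
\item $E$ is asymptotically $Z$-stable with respect to holomorphic subbundles.
\end{enumerate}
If the stability vector satisfies $\Im(\rho_d/\rho_n)>0$ for all $d<n=\dim X$, they are also equivalent to asymptotic $Z$-stability with respect to all coherent subsheaves.
\end{theorem}

The precise statements in \cite[Thm.~1.1]{DMS} and \cite[Ch.~5]{McC} concern uniformly bounded families of solutions, and stability with respect to subbundles. They are contained in Theorem~\ref{thm:main} together with the estimate in Theorem~\ref{thm:existence}. Indeed the $C^2$ bound on the metrics assumed there implies the curvature bound in (i). The statement in the introduction of \cite{McC} leaves the bound implicit, and stability is defined there using all coherent subsheaves. We show in Section~\ref{sec:remarks} that the theorem becomes false if the bound in (i) is dropped, or if unsaturated subsheaves are allowed for arbitrary $\rho$.

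The hard direction is existence. In \cite{McC} it is proved in detail when $\Gr(E)$ has at most two components, by constructing approximate solutions to high order and estimating the inverse of a degenerating linearised operator. The general case in \cite{DMS} needs in addition the moment map interpretation of the equation and a family of gradient flows. Delloque \cite{Del} has since obtained it from a more general local correspondence. His proof deforms the Kuranishi slice, develops geometric invariant theory on a ball, and finds solutions as limits of moment map flows.

Our proof uses no approximate solutions, Kuranishi theory, moment maps, flows or geometric invariant theory, and isomorphic components of $\Gr(E)$ need no special treatment. It rests on two observations. First, after the equation is reduced to finite dimensions, a reflection symmetry and Taylor's theorem give one inequality for each direct summand of $\Gr(E)$ (Proposition~\ref{prop:key}). Second, \emph{any} continuous map satisfying these inequalities has a zero on a stable orbit, by Brouwer's theorem (Proposition~\ref{prop:zero}). As in the earlier proofs, the starting point is a Hermite--Einstein metric on each stable component of $\Gr(E)$.

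Several ingredients are borrowed. Putting the extension data in Coulomb gauge and scaling it to zero is as in \cite{DMS,McC}. The reduction by the implicit function theorem is the one used in \cite{Sze,BS,CT,Del}, applied here to a linear space instead of a Kuranishi slice. The subbundles we test are those in Delloque's local stability condition. Proposition~\ref{prop:zero} is a perturbed form of King's theorem \cite{Kin}. Its proof borrows from Uhlenbeck and Yau \cite{UY} the idea of adding a multiple of the logarithm of the metric to the equation and extracting a destabilising subobject from its eigenspaces. For the converse we follow the strategy of Leung \cite{Leu} and \cite{DMS}, supplemented by the Bochner argument of Kobayashi \cite[Ch.~V]{Kob}.

\section{Preliminaries}

Throughout, $X$ is connected of dimension $n$ and $r=\rk E$. We write $\eps=1/k$, and $C$ denotes a constant independent of $k$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the $L^2$ product and norm for the volume form $\omega^n$.

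\subsection{Asymptotic $Z$-stability}

A \emph{polynomial central charge} is given by a class $U\in 1+H^{>0}(X,\RR)$ and non-zero complex numbers $\rho_0,\dots,\rho_n$ with $\Im\rho_n>0$ and $\Im(\rho_{n-1}/\rho_n)>0$. (The further conditions on $\rho$ imposed in \cite{Bay,McC} are not needed.) For a coherent sheaf $S$ put
\[
Z_k(S)=\sum_{d=0}^n\rho_dk^dz_d(S),\qquad z_d(S)=\int_X[\omega]^d\Ch(S)\,U,\qquad \varphi_k(S)=\arg Z_k(S).
\]

\begin{definition}
The bundle $E$ is \emph{asymptotically $Z$-stable} with respect to a class of subsheaves if every $S$ in the class with $0\ne S\subsetneq E$ satisfies $\varphi_k(S)<\varphi_k(E)$ for all $k\gg0$.
\end{definition}

Let $c=2\pi n/\big(z_n(E)\Im(\overline{\rho_n}\rho_{n-1})\big)>0$ and define
\[
\theta_\eps(S)=c\,k^{1-2n}\Im\big(\overline{Z_k(E)}\,Z_k(S)\big).
\]
This is additive in $S$, and $\theta_\eps(E)=0$. Since $\Im(\overline{\rho_n}\rho_n)=0$, it is a polynomial in $\eps$. If $\rk S>0$, its constant term is
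\begin{equation}\label{eq:theta0}
\theta_0(S)=2\pi n\rk(S)\big(\mu(S)-\mu(E)\big),\qquad\text{where }\ \mu(S)=c_1(S).[\omega]^{n-1}/\rk S .
\end{equation}
In that case $\varphi_k(S)$ and $\varphi_k(E)$ both tend to $\arg\rho_n$. So for large $k$, the inequality $\varphi_k(S)<\varphi_k(E)$ is equivalent to $\theta_\eps(S)<0$.

\subsection{$Z$-critical connections}

Fix a closed real form $\tilde U$ representing $U$. For a unitary connection $A$, let $\tilde Z_k(A)$ be the top degree part of $\sum_d\rho_dk^d\omega^d\wedge\exp(\frac{i}{2\pi}F_A)\wedge\tilde U$. A Hermitian metric on $E$ is \emph{$Z_k$-critical} if its Chern connection satisfies $\Im(e^{-i\varphi_k(E)}\tilde Z_k(A))=0$, where $\Im T=(T-T^*)/2i$. Equivalently, the Hermitian endomorphism
\[
D_\eps(A)=c\,k^{1-2n}\Im\big(\overline{Z_k(E)}\,\tilde Z_k(A)\big)/\omega^n
\]
vanishes. Expanding in $k$ gives
\begin{equation}\label{eq:D}
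D_\eps(A)=i\Lambda F_A-f\,\id+\eps\sum_{j=0}^n\frac{\eta_{j,\eps}\wedge(iF_A)^j}{\omega^n},
\end{equation}
where $f$ is a fixed smooth real function and the $\eta_{j,\eps}$ are closed real forms, polynomial in $\eps$. With these coefficients, \eqref{eq:D} makes sense for any unitary connection, integrable or not, on any smooth Hermitian bundle $S$. By Chern--Weil theory,
\begin{equation}\label{eq:CW}
\int_X\tr D_\eps(A)\,\omega^n=\theta_\eps(S).
\end{equation}
In particular $\int_Xf\omega^n=2\pi n\mu(E)$.

\subsection{Hermitian geometry}

Let $b$ be an endomorphism-valued $(0,1)$-form. At a point where $\omega=i\sum dz^j\wedge d\bar z^j$, write $b=\sum B_jd\bar z^j$, and put $|b|^2=\sum\tr(B_jB_j^*)$ and $M(b)=\sum[B_j,B_j^*]$. For $a=b-b^*$, the formula $F_{A+a}=F_A+d_Aa+a\wedge a$ and the K\"ahler identities give
\begin{equation}\label{eq:variation}
i\Lambda F_{A+b-b^*}=i\Lambda F_A-\delbar_A^*b-(\delbar_A^*b)^*+M(b).
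\end{equation}
Whenever $p$ is an orthogonal projection we write $q=\id-p$. Then
\begin{equation}\label{eq:M}
\langle M(b),p\rangle=\|pbq\|^2-\|qbp\|^2.
\end{equation}

We use the Donaldson--Uhlenbeck--Yau theorem \cite{Don,UY} in this form: \emph{a slope stable holomorphic bundle on a compact K\"ahler manifold has a Hermitian metric for which $i\Lambda F$ is a constant multiple of $\id$.} If the slope is $\mu(E)$, a conformal change then gives $i\Lambda F=f\,\id$.

\section{Existence implies stability}

\begin{theorem}\label{thm:stability}
Let $E$ be an indecomposable holomorphic bundle with $Z_k$-critical metrics $h_k$ for all $k\gg0$, such that $\sup_X|F_{h_k}|_{h_k}\le C$. Then $E$ is asymptotically $Z$-stable with respect to saturated subsheaves.
\end{theorem}

The next two lemmas handle subsheaves and bound second fundamental forms. They are not needed if one assumes $C^2$ bounds and considers only subbundles, as in \cite{DMS,McC}.

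\begin{lemma}\label{lem:sup}
Let $W$ be a Hermitian holomorphic bundle with $|F_W|\le K$. Every smooth section $\xi$ satisfies $\sup|\xi|\le C(\|\xi\|+\sup|\delbar\xi|)$, where $C$ depends only on $(X,\omega)$, $K$ and $\rk W$.
\end{lemma}
\begin{proof}
Take a coordinate ball $B$ of radius $\varrho$ centred at a maximum of $|\xi|$, and trivialise $W$ over it by radial parallel transport. The connection matrix is then bounded by $CK\varrho$. The Bochner--Martinelli formula, averaged over radii, bounds a function at the centre of $B$ by the mean of its absolute value plus $C\varrho$ times the supremum of its $\delbar$-derivative. Applying this to the components of $\xi$ gives
\[
\sup|\xi|\le C\varrho^{-n}\|\xi\|+C\varrho\big(\sup|\delbar\xi|+K\varrho\sup|\xi|\big).
\]
Fix $\varrho$ small enough to absorb the last term.
\end{proof}

\begin{lemma}\label{lem:beta}
In the setting of Theorem~\ref{thm:stability}, let $S\subset E$ be saturated, with $0<\rk S<r$ and $\mu(S)\ge\mu(E)$. Then $S$ is a subbundle, and its second fundamental form $\beta$ with respect to $h_k$ satisfies $\sup|\beta|\le C$ for $k\gg0$.
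\end{lemma}
\begin{proof}
Let $m=\rk S$. The inclusion defines a non-zero holomorphic section $\sigma$ of $W=\bigwedge^mE\otimes(\det S)^{-1}$. Since $\mu(S)\ge\mu(E)$, we can fix a metric on $\det S$ with $i\Lambda F=mf+c_0$ for a constant $c_0\ge0$. Together with $h_k$ it gives a metric on $W$ with $|F_W|\le C$. By \eqref{eq:D}, $i\Lambda F_W=-c_0\id+O(\eps)$. For each $k$, scale $\sigma$ so that $\|\sigma\|=1$. The Bochner identity gives
\[
\|\nabla\sigma\|^2=\langle i\Lambda F_W\,\sigma,\sigma\rangle\le C\eps .
\]
By Lemma~\ref{lem:sup}, $\sup|\sigma|\le C$. The section $\nabla\sigma$ of $\Omega_X^1\otimes W$ has $\delbar$-derivative $\pm F_W\sigma$, so the same lemma gives $\sup|\nabla\sigma|\le C$. Thus the functions $|\sigma|^2$ are uniformly Lipschitz, have integral $1$, and have gradient tending to $0$ in $L^2$. By Arzel\`a--Ascoli they converge uniformly to a positive constant.

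In particular $\sigma$ vanishes nowhere. It is decomposable on a dense open set, hence everywhere, and so it defines a holomorphic subbundle of $E$. This subbundle agrees with $S$ generically, and therefore equals $S$, both being saturated. Finally, the component of $\nabla\sigma$ orthogonal to $\sigma$ has norm $|\beta||\sigma|$, so $|\beta|\le|\nabla\sigma|/|\sigma|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $S$ be saturated with $0<\rk S<r$. If $\mu(S)<\mu(E)$, then $\theta_\eps(S)<0$ for small $\eps$ by \eqref{eq:theta0}. Otherwise Lemma~\ref{lem:beta} applies. Let $p$ be the $h_k$-orthogonal projection onto $S$. Write the Chern connection of $h_k$ as $A^1$, where
\[
A^t=(A_S\oplus A_{E/S})+ta,\qquad a=\beta-\beta^*,\qquad \beta=p\beta q.
\]
Let $d^t$ be the covariant exterior derivative of $A^t$, and $F_t=F_0+t\,d^0a+t^2a\wedge a$ its curvature. The diagonal and off-diagonal parts of $F_1$ are $F_0+a\wedge a$ and $d^0a$. As $F_1$ and $a$ are bounded, $|F_t|\le C$ for $0\le t\le1$.

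We have $\frac{d}{dt}F_t=d^ta$, $d^tF_t=0$ and $d^tp=t[a,p]$. So for a closed form $\eta$ of degree $2n-2j$, Stokes' theorem gives
\[
\frac{d}{dt}\int_X\eta\wedge\tr(pF_t^j)=-t\sum_{l=0}^{j-1}\int_X\eta\wedge\tr\big([a,p]\,F_t^l\,a\,F_t^{j-1-l}\big)=O(\|\beta\|^2).
\]
Also $\langle i\Lambda(F_1-F_0),p\rangle=\|\beta\|^2$ by \eqref{eq:variation} and \eqref{eq:M}, and $\langle D_\eps(A^0),p\rangle=\theta_\eps(S)$ by \eqref{eq:CW}. Hence, by \eqref{eq:D},
\[
0=\langle D_\eps(A^1),p\rangle=\theta_\eps(S)+(1+O(\eps))\|\beta\|^2 .
\]
Since $E$ is indecomposable, $\beta\neq0$. Thus $\theta_\eps(S)<0$ for $k\gg0$.
\end{proof}

\section{Stability implies existence}

Fix a H\"older exponent $\alpha\in(0,1)$.

\begin{theorem}\label{thm:existence}
Let $E$ be slope semistable with $\Gr(E)$ locally free, and asymptotically $Z$-stable with respect to subbundles. Then $E$ admits a smooth $Z_k$-critical metric for all $k\gg0$. Under suitable smooth isometries $E\cong\Gr(E)$, the Chern connections differ from a fixed weak Hermite--Einstein connection on $\Gr(E)$ by $O(k^{-1/2})$ in $C^{1,\alpha}$. In particular their curvatures are uniformly bounded.
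\end{theorem}

The proof has five steps.
\begin{enumerate}[label=Step \arabic*:,leftmargin=1.9cm]
\item Represent $E$ by an arbitrarily small element of a finite-dimensional space $V$.
\item Reduce the equation to finding a zero of a map $\nu_\eps$ on a ball in $V$.
\item Bound $\nu_\eps$ from below against each parallel projection.
\item Use this bound and stability to find a zero.
\item Check that the zero gives a smooth metric on $E$.
\end{enumerate}

\subsection{Step 1: Deformations of complex structure}

By hypothesis $E$ has a filtration by subbundles whose quotients $G_1,\dots,G_\ell$ are stable of slope $\mu(E)$. Give each $G_i$ a metric with $i\Lambda F=f\,\id$. Let $h$, $\delbar_0$ and $A_0$ be the resulting metric, Dolbeault operator and Chern connection on $\Gr(E)=\bigoplus G_i$. Then $D_0(A_0)=0$.

Let $\alg$ be the finite-dimensional algebra of $A_0$-parallel endomorphisms of $\Gr(E)$. It is closed under adjoints, contains each $\id_{G_i}$, and is the kernel of $\Delta=d_{A_0}^*d_{A_0}$. Let $\herm\subset\alg$ be the Hermitian elements and $\calP\subset\herm$ the compact set of orthogonal projections. An element of $\herm$ has constant eigenvalues, and its eigenprojections lie in $\calP$.

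\begin{lemma}\label{lem:V}
There is a finite-dimensional space $V\subset\Omega^{0,1}(\End\Gr(E))$ such that $\delbar_0^*V=0$ and $\alg V\alg\subset V$, and which contains arbitrarily small elements $\gamma$ with $(\Gr(E),\delbar_0+\gamma)\cong E$.
\end{lemma}
\begin{proof}
Let $N_m=\bigoplus_i\Hom(G_{i+m},G_i)$. A smooth splitting of the filtration gives $\delbar_E=\delbar_0+\gamma$, where $\gamma=\sum_{m\ge1}\gamma_m$ and $\gamma_m\in\Omega^{0,1}(N_m)$. Conjugating by $\id+\xi$, for a section $\xi$ of $N_m$, replaces $\gamma_m$ by $\gamma_m-\delbar_0\xi$ and does not change $\gamma_1,\dots,\gamma_{m-1}$. By Hodge theory we can choose $\xi$ so that $\delbar_0^*(\gamma_m-\delbar_0\xi)=0$. Doing this for $m=1,\dots,\ell-1$ in turn, we arrange that $\delbar_0^*\gamma=0$.

Let $V$ be the span of $\alg\gamma\alg$. It is annihilated by $\delbar_0^*$, since the elements of $\alg$ are parallel. Conjugating by $\sum_it^{-i}\id_{G_i}\in\alg$ replaces $\gamma$ by $\sum t^m\gamma_m\in V$, which tends to $0$ with $t$.
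\end{proof}

For $p\in\calP$ write $\theta_\eps(p)=\theta_\eps(\im p)$. By \eqref{eq:CW} this equals $\langle D_\eps(A_0),p\rangle$. So it is continuous in $p$, and for $0\le\eps\le1$,
\begin{equation}\label{eq:small}
|\theta_\eps(p)|\le C\eps .
\end{equation}
Nearby projections have smoothly isomorphic images, so by compactness only finitely many polynomials $\theta_\eps(p)$ occur. From now on $\eps>0$ is smaller than every positive root of the non-zero ones.

Let $\gamma$ be any element as in Lemma~\ref{lem:V}. If $p\gamma q=0$, then $\im q$ is preserved by $\delbar_0+\gamma$, and so is a holomorphic subbundle of $E$. Since $\theta_\eps(p)=-\theta_\eps(q)$, stability gives
\begin{equation}\label{eq:stable}
p\in\calP\setminus\{0,\id\},\quad p\gamma q=0\quad\Longrightarrow\quad\theta_\eps(p)>0 .
\end{equation}

\subsection{Step 2: Reduction to finite dimensions}

For $b\in V$ and a Hermitian endomorphism $u$, let $A(b,u)$ be the $h$-unitary connection with $(0,1)$-part $e^u\circ(\delbar_0+b)\circ e^{-u}$. It need not be integrable. Let $\Pi$ be the $L^2$ projection onto $\herm$, and let $C^{j,\alpha}_\perp$ be the space of Hermitian endomorphisms of class $C^{j,\alpha}$ orthogonal to $\herm$, with norm defined using $h$ and $A_0$.

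\begin{lemma}\label{lem:IFT}
For $(\eps,b)$ near $0$ in $\RR\times V$ there is $u(\eps,b)\in C^{2,\alpha}_\perp$, depending smoothly on $(\eps,b)$ and of norm $O(|\eps|+\|b\|^2)$, such that
\[
\nu_\eps(b):=D_\eps\big(A(b,u(\eps,b))\big)\in\herm .
\]
Both $u$ and $\nu$ are equivariant for conjugation by unitary elements of $\alg$, and
\begin{equation}\label{eq:quadratic}
\nu_0(b)=\Pi M(b)+O(\|b\|^3).
\end{equation}
\end{lemma}
\begin{proof}
The map $(\eps,b,u)\mapsto D_\eps(A(b,u))$ is smooth from $\RR\times V\times C^{2,\alpha}_\perp$ to $C^{0,\alpha}$. The $(0,1)$-part of $A(b,u)$ is $\delbar_0+b-\delbar_0u$ to first order. So \eqref{eq:variation} and $\delbar_0^*b=0$ give
\begin{equation}\label{eq:expansion}
D_0(A(b,u))=\Delta u+M(b)+O\big(\|u\|_{C^{2,\alpha}}(\|u\|_{C^{2,\alpha}}+\|b\|)\big).
\end{equation}
As $\Delta:C^{2,\alpha}_\perp\to C^{0,\alpha}_\perp$ is an isomorphism, the implicit function theorem gives a unique small solution $u(\eps,b)$ of $(1-\Pi)D_\eps(A(b,u))=0$. Equivariance follows from uniqueness, since unitary elements of $\alg$ preserve $h$, $A_0$, $V$ and $\herm$. There is no term linear in $b$ in \eqref{eq:expansion}, so $u(0,b)=O(\|b\|^2)$. Applying $\Pi$ to \eqref{eq:expansion} and using $\Pi\Delta=0$ gives \eqref{eq:quadratic}.
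\end{proof}

By \eqref{eq:CW}, $\nu_\eps$ takes values in the space $\herm_0$ of trace-free elements of $\herm$.

\subsection{Step 3: An inequality for each projection}

\begin{proposition}\label{prop:key}
There is $\delta>0$ such that for $|\eps|\le\delta$, $\|b\|\le\delta$ and all $p\in\calP$,
\[
\langle\nu_\eps(b),p\rangle\ \ge\ \theta_\eps(p)+\tfrac12\|pbq\|^2-\tfrac32\|qbp\|^2 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:quadratic}, \eqref{eq:M} and continuity of the Hessian of $\nu_\eps$, we can choose $\delta$ so that
\begin{equation}\label{eq:hessian}
\tfrac12\big\langle (d^2\nu_\eps)_b(v,v),p\big\rangle\ \ge\ \|pvq\|^2-\|qvp\|^2-\tfrac12\|v\|^2
\end{equation}
whenever $|\eps|,\|b\|\le\delta$, for all $v\in V$ and $p\in\calP$. Split $b=b'+v$, where $b'=pbp+qbq$ and $v=pbq+qbp$. These are orthogonal elements of $V$, so $\|b'+tv\|\le\delta$ for $|t|\le1$. Put
\[
\psi(t)=\langle\nu_\eps(b'+tv),p\rangle .
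\]
Conjugation by the reflection $p-q\in\alg$ fixes $p$ and $b'$, and sends $v$ to $-v$. Equivariance has two consequences. First, $\psi$ is even, so $\psi'(0)=0$. Second, $u(\eps,b')$ commutes with $p$. Hence the connection $A(b',u(\eps,b'))$ preserves $\im p$, and $\psi(0)=\theta_\eps(p)$ by \eqref{eq:CW}.

Taylor's theorem now gives $\psi(1)=\theta_\eps(p)+\frac12\psi''(t)$ for some $t\in(0,1)$. Apply \eqref{eq:hessian} at $b'+tv$, noting that $\|v\|^2=\|pbq\|^2+\|qbp\|^2$.
\end{proof}

\subsection{Step 4: Finding a zero}

For each $\eps$, choose $\gamma$ as in Lemma~\ref{lem:V} with $\|\gamma\|^2\le\eps$.

\begin{proposition}\label{prop:zero}
For all sufficiently small $\eps>0$ there is $s\in\herm_0$ such that $b=e^s\gamma e^{-s}$ satisfies $\|b\|^2\le C\eps$ and $\nu_\eps(b)=0$.
\end{proposition}
\begin{proof}
For $s\in\herm_0$ put $b_s=\tau e^s\gamma e^{-s}\in V$, where $\tau=\tau(s)$ is the largest number in $(0,1]$ for which $\|b_s\|\le\delta$. Let $t>0$. The map $s\mapsto-t^{-1}\nu_\eps(b_s)$ from $\herm_0$ to itself is continuous and bounded. By Brouwer's theorem it has a fixed point $s=s_t$, that is,
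\begin{equation}\label{eq:fixed}
\nu_\eps(b_s)+ts=0 .
\end{equation}

Let $\lambda_1>\dots>\lambda_N$ be the eigenvalues of $s$, with eigenprojections $P_1,\dots,P_N$. Then $b_s$ is the orthogonal sum of the blocks
\begin{equation}\label{eq:blocks}
P_ib_sP_l=\tau e^{\lambda_i-\lambda_l}P_i\gamma P_l .
\end{equation}
For $1\le j<N$ let $p_j=P_1+\dots+P_j$ and $\kappa_j=\lambda_j-\lambda_{j+1}>0$. Since $s$ is trace-free, $\langle s,p_j\rangle\ge0$, and so $\langle\nu_\eps(b_s),p_j\rangle\le0$ by \eqref{eq:fixed}. By \eqref{eq:blocks}, $\|q_jb_sp_j\|\le e^{-\kappa_j}\|\gamma\|$. Proposition~\ref{prop:key} therefore gives
\begin{equation}\label{eq:gap}
\theta_\eps(p_j)+\tfrac12\|p_jb_sq_j\|^2\ \le\ \tfrac32e^{-2\kappa_j}\eps .
\end{equation}
We use this inequality twice.

\emph{The cut-off is inactive.} By \eqref{eq:gap} and \eqref{eq:small}, $\|p_jb_sq_j\|^2\le C\eps$. A block \eqref{eq:blocks} with $i<l$ occurs in $p_ib_sq_i$, and a block with $i\ge l$ is no larger than $P_i\gamma P_l$. As $N\le r$,
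\[
\|b_s\|^2\le\|\gamma\|^2+\sum_{j<N}\|p_jb_sq_j\|^2\le C\eps,
\]
with $C$ independent of $\eps$ and $t$. Fix $\eps$ with $C\eps<\delta^2$. Then $\|b_s\|<\delta$, so $\tau=1$.

\emph{The $s_t$ are bounded.} Suppose $\|s_t\|\to\infty$ along some sequence. As $s_t$ is trace-free, its largest gap $\kappa_j$ tends to infinity. After passing to a subsequence, the corresponding projections $p_j$ converge to some $p\in\calP\setminus\{0,\id\}$. By \eqref{eq:blocks} with $\tau=1$,
\[
\|p_j\gamma q_j\|\le e^{-\kappa_j}\|b_s\|\longrightarrow0,
\]
so $p\gamma q=0$. But \eqref{eq:gap} gives $\theta_\eps(p)\le0$ in the limit, contradicting \eqref{eq:stable}.

Hence $s_t$ converges along some sequence $t\to0$, and by \eqref{eq:fixed} the limit has the required properties.
\end{proof}

\subsection{Step 5: The solution}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $s$ and $b$ from Proposition~\ref{prop:zero}, and let $u=u(\eps,b)$. Then $D_\eps(A(b,u))=0$, with $\|b\|=O(\eps^{1/2})$ and $\|u\|_{C^{2,\alpha}}=O(\eps)$. So $A(b,u)-A_0=O(\eps^{1/2})$ in $C^{1,\alpha}$.

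The equation is a second order system for $u$ with smooth coefficients. Its linearisation at $u$ has leading coefficients uniformly close to those of $\Delta$, so it is elliptic for small $\eps$. Schauder estimates applied to difference quotients show that $u$ is smooth.

Finally, $A(b,u)$ has $(0,1)$-part $g\circ(\delbar_0+\gamma)\circ g^{-1}$, where $g=e^ue^s$. Thus $h(g\,\cdot,g\,\cdot)$ is a $Z_k$-critical metric on $(\Gr(E),\delbar_0+\gamma)\cong E$, and $g$ is the required isometry.
\end{proof}

On the model $(\Gr(E),\delbar_0+b)$ of $E$, the solution is the metric $h(e^u\cdot,e^u\cdot)$, which converges to $h$ in $C^{2,\alpha}$. So these solutions are also uniformly bounded in the sense in which those constructed in \cite{DMS,McC} are.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A simple bundle is indecomposable, so (i) implies (ii) by Theorem~\ref{thm:stability}. Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:existence}.

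For the last assertion, assume (ii). Let $0\neq S\subset E$ be unsaturated, with saturation $S'$. The torsion sheaf $T=S'/S$ has some dimension $d<n$, so $z_d(T)>0$ and $z_e(T)=0$ for $e>d$. For small $\eps$, $\theta_\eps(T)$ therefore has the sign of $\Im(\rho_d/\rho_n)$, which is positive by assumption. Hence $\theta_\eps(S)<\theta_\eps(S')\le0$.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:remarks}

The following examples are not used above. They show that the two qualifications in Theorem~\ref{thm:main} cannot be removed. In both, $n=3$ and $\tilde U=1$.

\begin{example}[Unsaturated subsheaves]
Take $\rho_d=(-i)^d/d!$, which gives the deformed Hermitian Yang--Mills equation. The flat metric on $E=\mathcal{O}_X$ is $Z_k$-critical for all $k$. However $\Im(\rho_0/\rho_3)<0$, so the ideal sheaf of a point $x$ has $\theta_\eps(\mathcal{I}_x)=-\theta_\eps(\mathcal{O}_x)>0$ for small $\eps$.
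\end{example}

\begin{example}[Unbounded curvature]
We use homogeneous connections on the flag manifold, as Charbonneau, Oliveira and Sena-Dias do for the deformed Hermitian Yang--Mills equation \cite{COS}. Let $X$ be the manifold of full flags in $\CC^3$, and let $L_1,L_2,L_3$ be the successive quotients of the tautological flag. Let $E$ be the tautological rank two bundle, an extension of $L_2$ by $L_1$. It is simple, being the pullback of $\Omega^1_{\mathbb{P}^2}(1)$ along a $\mathbb{P}^1$-bundle.

In the orthogonal splitting $\CC^3=L_1\oplus L_2\oplus L_3$, the trivial connection has diagonal entries $A_i$, and its entries $\beta_{12},\beta_{13},\beta_{23}$ above the diagonal form a pointwise basis of $(0,1)$-forms. Let $x_1,x_2,x_3$ be the corresponding forms $\frac{i}{2\pi}\beta_{ij}^*\wedge\beta_{ij}$, in this order. Then $x_i^2=0$ and $x_1x_2x_3>0$. Flatness shows that $L_1,L_2,L_3$ have Chern forms $-x_1-x_2$, $x_1-x_3$ and $x_2+x_3$, and that the covariant derivative of $\beta_{12}$ is $\beta_{13}\wedge\beta_{23}^*$. Take
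\[
\omega=(1+\sqrt3)(x_1+x_2)+(x_2+x_3),\qquad \rho_d=e^{i\pi(4-d)/5}.
\]
Multiplying out gives $z_2(L_1)=z_2(L_2)$ and $z_1(L_1)>0>z_1(L_2)$. So $E$ is semistable with $\Gr(E)=L_1\oplus L_2$. Since $\Im(\rho_1/\rho_3)>0$, we have $\theta_\eps(L_1)>0$ for small $\eps$, and $E$ is not asymptotically $Z$-stable.

For $t>0$, the connection $A^t=(A_1\oplus A_2)+t(\beta_{12}-\beta_{12}^*)$ is, up to isomorphism, the Chern connection of a metric on $E$. Its curvature is given by
\[
\frac{i}{2\pi}F_{A^t}=\begin{pmatrix}(t^2-1)x_1-x_2&tw\\ tw^*&(1-t^2)x_1-x_3\end{pmatrix},\qquad w=\frac{i}{2\pi}\beta_{13}\wedge\beta_{23}^*,
\]
and $w\wedge w^*=-x_2x_3$. The top left entry of the square of this matrix has degree two in $t$, and that of its cube is $-t^2(t^2-1)x_1x_2x_3$. Hence $\psi(t)=\langle D_\eps(A^t),\id_{L_1}\rangle$ is a quartic whose leading coefficient has the sign of $-\Im(\overline{Z_k(E)}\rho_0)$. This is negative for large $k$, because $\Im(\rho_0/\rho_3)>0$. As $\psi(0)=\theta_\eps(L_1)>0$, the quartic has a root $t>0$.

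By $\mathrm{SU}(3)$-invariance, $D_\eps(A^t)$ is diagonal with constant entries, and by \eqref{eq:CW} it is trace-free. So it vanishes at this root. Thus $E$ admits $Z_k$-critical metrics for all $k\gg0$, although it is not asymptotically $Z$-stable.
\end{example}

\end{document}
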